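\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathptmx,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\im}{\operatorname{i}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Nrm}[2]{\Bigl\|#1\Bigr\|_{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Type $1,1$-operators without maximal functions]{Type $1,1$-operators
on Triebel--Lizorkin spaces:\\ the borderline case without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of Johnsen's theorem that
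pseudo-differential operators of type $1,1$ and order $d$ are bounded from
$F^d_{p,1}$ to $L_p$, $1\le p<\infty$, and from $B^d_{\infty,1}$ to
$L_\infty$, and that the sum exponent $1$ cannot be raised. Each dyadic piece
of the operator is dominated by averages over balls, and these are added up by
means of a telescoping sum and H\"older's inequality. The boundedness is
obtained without maximal inequalities, without the paradifferential splitting
and without any derivatives of the symbol in the space variable.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sect}

The class $S^d_{1,1}$ of symbols of type $1,1$ and order $d\in\R$ consists of
the smooth functions on $\Rn\times\Rn$ that satisfy
\begin{equation}
  |D^\alpha_\xi D^\beta_x a(x,\xi)|\le
  C_{\alpha\beta}(1+|\xi|)^{d-|\alpha|+|\beta|}
\end{equation}
for all $\alpha$, $\beta$. Such a symbol acts on the Schwartz space
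$\cS=\cS(\Rn)$ by
\begin{equation}\label{op-eq}
  a(x,D)u(x)=\OP(a)u(x)
  =(2\pi)^{-n}\int e^{\im x\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi,
\end{equation}
and the difficulty is to get beyond $\cS$. By work of Stein and Meyer there is
a bounded extension $H^{s+d}_p\to H^s_p$ for $s>0$, $1<p<\infty$; see
\cite{Mey81,Ste93}. But Ching's example \cite{Chi72} rules out $s=0$, even for
$p=2$. At this borderline Bourdaud \cite{Bou88} obtained boundedness
$B^0_{p,1}\to L_p$ for $d=0$, and Johnsen \cite{JJ04,JJ05} then found the
optimal result within the Besov and Triebel--Lizorkin scales:

\begin{tthm}[Johnsen]
Let $d\in\R$. For each $a\in S^d_{1,1}$ the operator \eqref{op-eq} has bounded
extensions
\begin{align}
  a(x,D)&\colon F^d_{p,1}(\Rn)\to L_p(\Rn),\qquad 1\le p<\infty,
  \label{F-eq}\\
  a(x,D)&\colon B^d_{\infty,1}(\Rn)\to L_\infty(\Rn).
  \label{B-eq}
\end{align}
Moreover, there is an $a\in S^d_{1,1}$ for which $a(x,D)\colon\cS\to\cD'$ is
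discontinuous whenever $\cS$ carries the norm of $F^d_{p,q}$ or of $B^d_{p,q}$
with $1\le p\le\infty$ and $1<q\le\infty$.
\end{tthm}

The purpose of this note is to prove the theorem from first principles. The
extensions constructed here are the same as those of \cite{JJ05}, also on
$B^d_{\infty,1}$, where $\cS$ is not dense; cf.\ Proposition~\ref{def-prop}.
Their norms are at most $c\mu(a)$, where $c=c(n,d,p)$ and
\begin{equation}\label{mu-eq}
  \mu(a)=\max_{|\alpha|\le n+1}\ \sup_{x,\xi}\
  (1+|\xi|)^{|\alpha|-d}\,|D^\alpha_\xi a(x,\xi)|.
\end{equation}

\subsection{The method, and earlier proofs}
In \cite{JJ05} the operator is split into three paradifferential series. Their
terms are estimated by Marschall's inequality, which rests on the
Nikolski\u\i--Plancherel--Polya inequality in $L_t$, $t<1$, and on homogeneous
Besov norms of the symbol. The third series also needs a Taylor expansion in
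$x$, and all three are summed by the vector-valued maximal inequality of
Fefferman and Stein \cite{FS71}.

Later Johnsen \cite{JJ11} gave a simpler pointwise estimate, which bounds the
action of $a(x,D)$ on a dyadic piece $u_k$ of $u$ by Peetre's maximal function
$u_k^*$. This is the technique of \cite{JJ13} and of Park's work \cite{Park}.
The shortest route to \eqref{F-eq} that these papers offer appears to be to sum
this bound over $k$, use Peetre's inequality \cite{Pee75}
\begin{equation}
  u_k^*\le c\,(M|u_k|^t)^{1/t},\qquad t<1,
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator, and apply the
Fefferman--Stein inequality in $L_{p/t}(\ell_{1/t})$. The exponent $t<1$ is
forced on both arguments because $M$ is unbounded on $L_p(\ell_1)$.

However, the supremum over all radii in $M$ is not needed. The kernel acting on
$u_k$ is dominated by a convergent sum of averages over balls of radii
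$2^{l-k}$, $l\ge0$ (Lemma~\ref{point-lem}). For fixed $l$ there is only
\emph{one} radius for each $k$, and such a family of averages is bounded on
$L_p(\ell_1)$ by a direct computation (Lemma~\ref{sum-lem}). The triangle
inequality in $l$ then gives \eqref{F-eq}. Nothing deeper than Fubini's theorem
and H\"older's inequality enters, and the two lemmas are proved in full.

\begin{rem}\label{credit-rem}
The ingredients have the following origins. The kernel estimate behind
Lemma~\ref{point-lem} is standard; see e.g.\ \cite[Ch.~VI--VII]{Ste93} or
\cite[Sect.~4.1]{Park}. The inequality in Lemma~\ref{sum-lem} is a known dual
form of the scalar Hardy--Littlewood theorem; such $\ell_1$-bounds for families
of convolutions are treated in \cite{NVW15,GLV16}. Its proof below combines two
classical devices. The telescoping is modelled on Garsia's treatment
\cite{Gar73} of the Burkholder--Davis--Gundy inequality for sums of conditional
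expectations. Doubling the radii and absorbing the resulting term is familiar
from the $TT^*$-proof of the maximal theorem in $L_2$; cf.\ \cite{Tao}. The
counterexample is Ching's, in the form used in \cite{JJ05}, with simpler
coefficients in the test functions. What is contributed here is the reduction
of the theorem to these elementary facts.
\end{rem}

\section{Function spaces and the counterexample}\label{spaces-sect}

Fix $\Psi\in C^\infty_0(\Rn)$ with $\Psi(\xi)=1$ for $|\xi|\le\frac{11}{10}$
and $\Psi(\xi)=0$ for $|\xi|\ge\frac{13}{10}$. Put $\Psi_k=\Psi(2^{-k}\cdot)$
for $k\ge0$ and $\Psi_k=0$ for $k<0$, and let
\begin{equation}
  \Phi_k=\Psi_k-\Psi_{k-1},\qquad
  \tilde\Phi_k=\Psi_{k+1}-\Psi_{k-2},\qquad k\ge0.
\end{equation}
Then $\tilde\Phi_k=1$ near $\supp\Phi_k$, and
\begin{equation}\label{cut-eq}
  |D^\alpha\tilde\Phi_k|\le c_\alpha 2^{-k|\alpha|},\qquad
  2^{k-2}\le 1+|\xi|\le 2^{k+2}\quad\text{on }\supp\tilde\Phi_k.
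\end{equation}
For $u\in\cS'$ write $u_k=\Phi_k(D)u$, so that $u=\sum_{k\ge0}u_k$ in $\cS'$.
With $\nrm{\cdot}{p}$ denoting the norm of $L_p(\Rn)$, the spaces $F^d_{p,q}$
($p<\infty$) and $B^d_{p,q}$ are given by the norms
\begin{equation}
  \nrm{u}{F^d_{p,q}}=\Nrm{\Bigl(\sum_{k}2^{kdq}|u_k|^q\Bigr)^{1/q}}{p},\qquad
  \nrm{u}{B^d_{p,q}}=\Bigl(\sum_{k}2^{kdq}\nrm{u_k}{p}^q\Bigr)^{1/q},
\end{equation}
with suprema for $q=\infty$. For $p=\infty$ one sets
$F^d_{\infty,\infty}=B^d_{\infty,\infty}$ and, following \cite{FJ90},
\begin{equation}\label{Finf-eq}
  \nrm{u}{F^d_{\infty,q}}=\nrm{u_0}{\infty}+\sup_{Q}
  \Bigl(\frac1{|Q|}\int_Q\sum_{k\ge J(Q)}2^{kdq}|u_k|^q\,dx\Bigr)^{1/q},
\end{equation}
where $Q$ runs through the dyadic cubes of side length $2^{-J(Q)}<1$.

The negative part of the theorem can be settled at once.

\begin{lem}\label{ching-lem}
There are $a\in S^d_{1,1}$ and $\theta$, $v_N\in\cS$ such that
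$a(x,D)v_N=\theta\ne0$ for all $N\ge1$, while $v_N\to0$ in $F^d_{p,q}$ and in
$B^d_{p,q}$ whenever $1\le p\le\infty$, $1<q\le\infty$.
\end{lem}

\begin{proof}
Choose $\theta\in\cS\setminus\{0\}$ with
$\supp\hat\theta\subset\{|\xi|\le\frac1{10}\}$, and set
\begin{equation}
  a(x,\xi)=\sum_{j=1}^\infty 2^{jd}e^{-\im 2^jx_n}\Phi_j(\xi),\qquad
  v_N(x)=\frac1N\sum_{j=1}^N 2^{-jd}e^{\im 2^jx_n}\theta(x).
\end{equation}
At most two terms of $a$ are non-zero at any $\xi$, and $1+|\xi|$ is comparable
to $2^j$ on $\supp\Phi_j$, so $a\in S^d_{1,1}$. The $j$th term of $v_N$ has its
spectrum in $\{\frac{13}{20}2^j\le|\xi|\le\frac{11}{10}2^j\}$, where $\Phi_j=1$
and all other $\Phi_k$ vanish. Hence this term equals $\Phi_j(D)v_N$, and the
remaining dyadic pieces of $v_N$ are $0$. It follows that $a(x,D)v_N=\theta$,
and that each of the norms above, including \eqref{Finf-eq}, is at most
$N^{1/q-1}\nrm{\theta}{p}$ at $v_N$.
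\end{proof}

\section{The definition of the extended operator}\label{def-sect}

Let $u$ belong to $F^d_{p,1}$, $1\le p<\infty$, or to $B^d_{\infty,1}$; in the
latter case put $p=\infty$. Then every $u_k$ is in $L_p$. As
$\tilde\Phi_k\Phi_k=\Phi_k$, the action of $a(x,D)$ on $u_k$ is taken to be
that of the symbol $a(x,\xi)\tilde\Phi_k(\xi)\in S^{-\infty}$, namely
\begin{equation}\label{piece-eq}
\begin{aligned}
  a(x,D)u_k(x)&=\int K_k(x,x-y)u_k(y)\,dy,\\
  K_k(x,z)&=(2\pi)^{-n}\int e^{\im z\cdot\xi}a(x,\xi)\tilde\Phi_k(\xi)\,d\xi.
\end{aligned}
\end{equation}
The first integral converges absolutely, by \eqref{kernel-eq} below. The
extension is simply
\begin{equation}\label{series-eq}
  a(x,D)u=\sum_{k=0}^\infty a(x,D)u_k,
\end{equation}
and the series will be shown to converge absolutely a.e.\ and in the norm of
$L_p$.

For $u\in\cS$ this gives back \eqref{op-eq}. Indeed, by Fubini's theorem the sum
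over $k\le m$ is the integral in \eqref{op-eq} with $\hat u$ replaced by
$\Psi_m\hat u$, and dominated convergence applies as $m\to\infty$.

Two other definitions are in use. In \cite{JJ05}, $a(x,D)u$ is the sum of the
three series
\begin{equation}\label{para-eq}
  \sum_{k=2}^\infty\sum_{j=0}^{k-2}w_{j,k},\qquad
  \sum_{k=0}^\infty(w_{k,k}+w_{k-1,k}+w_{k,k-1}),\qquad
  \sum_{j=2}^\infty\sum_{k=0}^{j-2}w_{j,k},
\end{equation}
where $w_{j,k}=(\Phi_j(D_x)a)(x,D)u_k$, and terms with a negative index are
$0$. In \cite{JJ08} it is the limit of $\OP(b_m)u$ for
\begin{equation}\label{vfm-eq}
  b_m(x,\xi)=\psi(2^{-m}\xi)\,\psi(2^{-m}D_x)a(x,\xi)\in S^{-\infty},
\end{equation}
where $\psi\in C^\infty_0(\Rn)$ is any function equal to $1$ near the origin.
Both agree with \eqref{series-eq}:

\begin{prop}\label{def-prop}
Let $a\in S^d_{1,1}$ and let $u$ be as above. Then $\OP(b_m)u$ tends to
\eqref{series-eq} in $\cS'$ for every such $\psi$. The three series in
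\eqref{para-eq} converge in $\cS'$, and their sum is \eqref{series-eq}.
\end{prop}

This serves only to identify the operator. It is deduced in
Section~\ref{def-ssect}, after the proof of the theorem.

\section{The borderline estimate}\label{main-sect}

For measurable $f\ge0$ and $r>0$, denote the average over the ball $B(x,r)$ by
\begin{equation}
  A_rf(x)=\frac1{|B(x,r)|}\int_{|x-y|<r}f(y)\,dy.
\end{equation}
This is a convolution with a probability density, so $\int A_rf=\int f$ and
$\nrm{A_rf}{p}\le\nrm{f}{p}$ for $1\le p\le\infty$.

\subsection{Domination by averages}

\begin{lem}\label{point-lem}
There is a constant $c=c(n,d)$ such that for all $k\ge0$, $x\in\Rn$,
\begin{equation}\label{point-eq}
  |a(x,D)u_k(x)|\le c\mu(a)\,W_k(x),\qquad
  W_k:=\sum_{l=0}^\infty 2^{-l}A_{2^{l-k}}\bigl(2^{kd}|u_k|\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $|\alpha|\le n+1$, Leibniz' rule and \eqref{cut-eq} give
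$|D^\alpha_\xi(a\tilde\Phi_k)|\le c\mu(a)2^{k(d-|\alpha|)}$, and
$\supp\tilde\Phi_k$ has measure at most $c2^{kn}$. Integration by parts in
$\xi$ therefore yields $|(2^kz)^\alpha K_k(x,z)|\le c\mu(a)2^{k(d+n)}$ for these
$\alpha$, whence
\begin{equation}\label{kernel-eq}
  |K_k(x,z)|\le c\mu(a)\,2^{k(d+n)}(1+2^k|z|)^{-n-1}.
\end{equation}
If $l\ge0$ is the least integer with $|z|<2^{l-k}$, then $1+2^k|z|\ge2^{l-1}$.
Consequently
\begin{equation}
  |K_k(x,z)|\le c\mu(a)\,2^{kd}\sum_{l=0}^\infty 2^{-l}\,
  \frac{\mathbf{1}_{B(0,2^{l-k})}(z)}{|B(0,2^{l-k})|},
\end{equation}
and it remains to insert this in \eqref{piece-eq}.
\end{proof}

\subsection{Sums of averages}

\begin{lem}\label{sum-lem}
Let $1\le p<\infty$ and $c_p=p\,2^{n(p-1)}$. For all measurable $f_k\ge0$ and
all $t>0$,
\begin{equation}\label{sum-eq}
  \Nrm{\sum_{k=0}^\infty A_{t2^{-k}}f_k}{p}\le
  c_p\Nrm{\sum_{k=0}^\infty f_k}{p}.
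\end{equation}
\end{lem}

\begin{proof}
By monotone convergence it may be assumed that only finitely many $f_k$ are
non-zero, and that $F=\sum f_k$ is in $L_p$. Put $G_t=\sum_kA_{t2^{-k}}f_k$.
Then
\begin{equation}
  \sigma:=\sup_{t>0}\nrm{G_t}{p}\le\sum_k\nrm{f_k}{p}<\infty.
\end{equation}
For $p=1$ this is already the claim, so let $p>1$.

Fix $t$, and write $r_k=t2^{-k}$ and $g_k=\sum_{j\le k}A_{r_j}f_j$, with
$g_{-1}=0$. If $|x-y|<r_k$, then $B(x,r_j)\subset B(y,2r_j)$ for every
$j\le k$. Thus
\begin{equation}\label{double-eq}
  g_k(x)\le 2^nG_{2t}(y)\qquad\text{for }|x-y|<r_k.
\end{equation}
The mean value theorem and \eqref{double-eq} give, pointwise,
\begin{equation}
  G_t^p=\sum_k(g_k^p-g_{k-1}^p)
  \le p\sum_k g_k^{p-1}A_{r_k}f_k
  \le c_p\sum_k A_{r_k}\bigl(G_{2t}^{p-1}f_k\bigr).
\end{equation}
Integration removes the averages on the right, so by H\"older's inequality
\begin{equation}
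  \nrm{G_t}{p}^p\le c_p\int G_{2t}^{p-1}F\,dx
  \le c_p\,\sigma^{p-1}\nrm{F}{p}.
\end{equation}
Taking the supremum over $t$ gives $\sigma^p\le c_p\sigma^{p-1}\nrm{F}{p}$.
As $\sigma$ is finite, $\sigma\le c_p\nrm{F}{p}$.
\end{proof}

\subsection{Proof of the theorem}\label{pf-ssect}
Let $f_k=2^{kd}|u_k|$ and $W=\sum_kW_k$. For $u\in F^d_{p,1}$, the triangle
inequality and Lemma~\ref{sum-lem} with $t=2^l$ give
\begin{equation}\label{W-eq}
  \nrm{W}{p}\le\sum_{l=0}^\infty2^{-l}\Nrm{\sum_{k=0}^\infty
  A_{2^{l-k}}f_k}{p}\le 2c_p\nrm{u}{F^d_{p,1}}.
\end{equation}
For $u\in B^d_{\infty,1}$ one has directly
\begin{equation}\label{Winf-eq}
  \nrm{W}{\infty}\le\sum_k\nrm{W_k}{\infty}\le2\sum_k\nrm{f_k}{\infty}
  =2\nrm{u}{B^d_{\infty,1}}.
\end{equation}
By Lemma~\ref{point-lem} the series \eqref{series-eq} therefore converges
absolutely a.e., and
\begin{equation}
  |a(x,D)u|\le c\mu(a)W.
\end{equation}
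It also converges in $L_p$, by dominated convergence if $p<\infty$ and by
\eqref{Winf-eq} if $p=\infty$. This proves \eqref{F-eq} and \eqref{B-eq}. The
last assertion of the theorem is contained in Lemma~\ref{ching-lem}. \qed

\subsection{Proof of Proposition~\ref{def-prop}}\label{def-ssect}
The operator $\psi(2^{-m}D_x)$ is a convolution in $x$ with a function whose
integral is $1$ and whose $L_1$-norm is independent of $m$. Moreover,
$|D^\alpha_\xi(\psi(2^{-m}\xi))|\le c_\alpha(1+|\xi|)^{-|\alpha|}$ uniformly in
$m\ge0$. So $\mu(b_m)\le c\mu(a)$, and the same bound holds for
$\Psi_j(D_x)a$ and $\Phi_j(D_x)a$, uniformly in $j$.

Since $b_m\in S^{-\infty}$, its operator is continuous on $\cS'$. Hence
$\OP(b_m)u=\sum_kb_m(x,D)u_k$, where the terms are given by \eqref{piece-eq}
with $b_m$ in place of $a$ and are bounded by $c\mu(a)W_k$. For fixed $k$ and
large $m$ the kernel belonging to $b_m$ is $\psi(2^{-m}D_x)K_k(x,z)$. This
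tends pointwise to $K_k(x,z)$, because $K_k(\cdot,z)$ is bounded and
continuous, and it satisfies \eqref{kernel-eq} uniformly in $m$. Dominated
convergence, first in $y$ and then in $k$, shows that $\OP(b_m)u(x)$ tends to
\eqref{series-eq} wherever $W(x)<\infty$. As $c\mu(a)W\in L_p$ is a majorant,
the convergence also holds in $\cS'$.

In \eqref{para-eq}, the $k$th term of the first series is
$(\Psi_{k-2}(D_x)a)(x,D)u_k$, so it is bounded by $c\mu(a)W_k$. The $k$th term
of the second is bounded by $c\mu(a)(W_k+W_{k-1})$, with $W_{-1}=0$. Hence these
two series converge in $L_p$. The $m$th partial sums of the three series add up
to $\sum_{j,k\le m}w_{j,k}$, which is $\OP(b_m)u$ for $\psi=\Psi$. So the third
series converges in $\cS'$ as well, and the total is \eqref{series-eq}. \qed

\section{Final remarks}\label{final-sect}

\subsection{Symbols that are rough in $x$}
The proofs of Lemma~\ref{point-lem} and of \eqref{F-eq}--\eqref{B-eq} use
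nothing about $a$ beyond \eqref{mu-eq}. They apply unchanged to any measurable
$a(x,\xi)$ that is $C^{n+1}$ in $\xi$ and has $\mu(a)<\infty$, with the operator
defined by \eqref{piece-eq}--\eqref{series-eq}. The bound stated in the proof in
\cite{JJ05} involves an $x$-derivative, which enters through the third series
in \eqref{para-eq}.

\subsection{The constant}
The constant $c_p$ in Lemma~\ref{sum-lem} grows exponentially with $p$. If the
scalar Hardy--Littlewood theorem is taken for granted, the lemma follows with a
constant $c_np$ from the usual duality argument: for $g\ge0$ in $L_{p'}$,
$p'=p/(p-1)>1$,
\begin{equation}
  \int g\sum_kA_{r_k}f_k\,dx=\sum_k\int f_k\,A_{r_k}g\,dx
  \le\Nrm{\sum_kf_k}{p}\nrm{Mg}{p'}.
\end{equation}
The direct proof has been preferred, since it also dispenses with the covering
and interpolation arguments behind that theorem.

\begin{thebibliography}{99}

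\bibitem{Bou88}
G.~Bourdaud, \emph{Une alg\`ebre maximale d'op\'erateurs
pseudo-diff\'erentiels}, Comm. Partial Differential Equations \textbf{13}
(1988), 1059--1083.

\bibitem{Chi72}
C.~H. Ching, \emph{Pseudo-differential operators with nonregular symbols},
J. Differential Equations \textbf{11} (1972), 436--447.

\bibitem{FS71}
C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math.
\textbf{93} (1971), 107--115.

\bibitem{FJ90}
M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of
distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GLV16}
C.~Gallarati, E.~Lorist and M.~Veraar, \emph{On the $\ell^s$-boundedness of a
family of integral operators}, arXiv:1410.6657.

\bibitem{Gar73}
A.~M. Garsia, \emph{On a convex function inequality for martingales}, Ann.
Probab. \textbf{1} (1973), 171--174.

\bibitem{JJ04}
J.~Johnsen, \emph{Domains of type $1,1$ operators: a case for Triebel--Lizorkin
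spaces}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{339} (2004), 115--118.

\bibitem{JJ05}
J.~Johnsen, \emph{Domains of pseudo-differential operators: a case for the
Triebel--Lizorkin spaces}, J. Function Spaces Appl. \textbf{3} (2005),
263--286; arXiv:1702.01070.

\bibitem{JJ08}
J.~Johnsen, \emph{Type $1,1$-operators defined by vanishing frequency
modulation}, New Developments in Pseudo-Differential Operators, Birkh\"auser,
Basel, 2008; arXiv:1701.03334.

\bibitem{JJ11}
J.~Johnsen, \emph{Pointwise estimates of pseudo-differential operators},
J. Pseudo-Differ. Oper. Appl. \textbf{2} (2011), 377--398; arXiv:1609.07331.

\bibitem{JJ13}
J.~Johnsen, \emph{$L_p$-theory of type $1,1$-operators}, Math. Nachr.
\textbf{286} (2013), 712--729; arXiv:1609.07945.

\bibitem{Mey81}
Y.~Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Proceedings of
the Seminar on Harmonic Analysis (Pisa, 1980), 1981, pp.~1--20.

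\bibitem{NVW15}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{On the $R$-boundedness of
stochastic convolution operators}, arXiv:1404.3353.

\bibitem{Park}
B.~J. Park, \emph{Sharp estimates for pseudo-differential operators of type
$(1,1)$ on Triebel--Lizorkin and Besov spaces}, arXiv:1710.00476.

\bibitem{Pee75}
J.~Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13}
(1975), 123--130.

\bibitem{Ste93}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Tao}
T.~Tao, \emph{Lecture notes 3 for 247A}, UCLA, 2006,
\url{https://www.math.ucla.edu/~tao/247a.1.06f/notes3.pdf}.

\end{thebibliography}
\end{document}
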